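\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Biggabs}[1]{\Bigg\lvert#1\Bigg\rvert}

\begin{document}

\title[An elementary proof of the Patterson-Wiedemann conjecture]{An elementary proof of the\\ Patterson-Wiedemann conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rho_n$ be the covering radius of the first-order Reed-Muller code of length $2^n$. Patterson and Wiedemann conjectured, and Schmidt proved, that
\[
\rho_n=2^{n-1}-(1+o(1))\,2^{n/2-1}.
\]
Schmidt's argument combines evaluations of Gauss sums with Spencer's discrepancy theorem. We give a short constructive proof that needs only the orthogonality of the characters of $\FF_2^n$. The functions it produces are balanced, so it also proves the balanced version of the statement, conjectured by Dobbertin.
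\end{abstract}

\maketitle

\thispagestyle{empty}

\section{Introduction and results}

For Boolean functions $F,G:\FF_2^n\to\FF_2$, let $d(F,G)$ count the points at which $F$ and $G$ differ. The \emph{nonlinearity} of $F$ is the least value of $d(F,G)$ for an affine function $G$, and $\rho_n$ denotes the largest nonlinearity that occurs in $n$ variables. In the language of coding theory, $\rho_n$ is the covering radius of the first-order Reed-Muller code of length $2^n$; see~\cite{Car2020} for background. Following~\cite{Sch2019}, we work with the normalisation
\[
\mu_n=2^{n/2}-\rho_n/2^{n/2-1}.
\]
\par
Parseval's identity gives $\mu_n\ge 1$, and bent functions~\cite{Rot1976} give equality for even $n$. For odd $n$, quadratic functions show that $\mu_n\le\sqrt{2}$, which is sharp for $n\le 7$~\cite{BerWel1972},~\cite{Myk1980}. In 1983 Patterson and Wiedemann~\cite{PatWie1983} discovered that $\mu_{15}\le\frac{27}{32}\sqrt{2}$. Later Kavut and Y\"ucel~\cite{KavYuc2010} obtained $\mu_9\le\frac{7}{8}\sqrt{2}$, and three recent preprints report that this is the exact value~\cite{HouSabSla2026},~\cite{Li2026},~\cite{WanLouWan2026}. The following result was conjectured in~\cite{PatWie1983} and first proved by Schmidt~\cite[Theorem~1]{Sch2019}.

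\begin{theorem}
\label{thm:pw}
The numbers $\mu_n$ tend to $1$ as $n\to\infty$.
\end{theorem}

Call a function \emph{balanced} if each of its two possible values is taken on half of its domain. Let $\rho'_n$ be the largest nonlinearity of a balanced Boolean function in $n$ variables, and let $\mu'_n=2^{n/2}-\rho'_n/2^{n/2-1}$. Schmidt~\cite[Theorem~2]{Sch2019} also proved the following stronger statement, conjectured by Dobbertin~\cite{Dob1995}.

\begin{theorem}
\label{thm:balanced}
The numbers $\mu'_n$ tend to $1$ as $n\to\infty$.
\end{theorem}

The functions in~\cite{Sch2019} are defined on $\FF_{2^n}$ and are constant on all but one of the cosets of a multiplicative subgroup whose index is a power of $7$. These cosets are controlled using Langevin's evaluation of Gauss sums of index two~\cite{Lan1997}, the Davenport-Hasse theorem, and Weyl's equidistribution theorem. The signs on the last coset come from Spencer's discrepancy theorem~\cite{Spe1985}. The extension to other finite fields in~\cite{Sch2020} follows the same plan, and we know of no other earlier proof.
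\par
The purpose of this note is to prove both theorems with none of these tools. We first write down a real-valued function with a nearly flat Fourier transform whose values are signed powers of $2$ (Lemma~\ref{lem:seed}). We convert it, with no loss of flatness, into a function with values in $\{-1,0,1\}$ (Lemma~\ref{lem:ternary}). Then we remove the zeros by packing copies of the support into a larger space (Lemma~\ref{lem:packing}).
\par
The last two steps draw on familiar ideas. The function in Lemma~\ref{lem:packing} has the Maiorana-McFarland form~\cite{McF1973}, with a noninjective map as in~\cite{CamCarChaSen1992}, and the formula for its Fourier transform is standard. The packing in that lemma is a crude one; much finer results on tiling the hypercube are due to Gruslys and Letzter~\cite{GruLet2016}. In Lemma~\ref{lem:ternary} we specify a function through a partial Fourier transform, as in Agievich's bent rectangles~\cite{Agi2008}, and the outcome is related to Carlet's concatenations of indicators of flats~\cite{Car2004}. No result from these papers is assumed below.

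\section{Proof of main result}

Throughout, a product of spaces of the form $\FF_2^d$ is regarded as another such space, with the usual dot product. For $f:\FF_2^d\to\RR$, we use the unnormalised \emph{Fourier transform}
\[
\hat f(a)=\sum_{x\in\FF_2^d}f(x)(-1)^{a\cdot x}
\]
and the two quantities
\[
M(f)=\max_{a\in\FF_2^d}\,\abs{\hat f(a)},\qquad E(f)=\sum_{x\in\FF_2^d}f(x)^2.
\]
Both $M$ and $E$ are multiplicative under the product $(f\otimes g)(x,y)=f(x)g(y)$. Parseval's identity $\sum_a\hat f(a)^2=2^dE(f)$ shows that
\begin{equation}
M(f)^2\ge E(f).   \label{eqn:parseval}
\end{equation}
\par
If $F$ is a Boolean function in $n$ variables and $f=(-1)^F$, then the distances from $F$ to the affine functions $a\cdot x$ and $a\cdot x+1$ are $2^{n-1}\mp\frac12\hat f(a)$. Hence
\[
\mu_n=2^{-n/2}\min_f M(f),
\]
where $f$ runs through the functions $\FF_2^n\to\{-1,1\}$, and $\mu'_n$ is given by the same formula with $f$ balanced. In particular, \eqref{eqn:parseval} gives $1\le\mu_n\le\mu'_n$.

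\begin{proposition}
\label{pro:main}
Let $k$ be a positive integer, let $\eta=2^{1-k}$, and let $r\in\{0,1\}$. Then there are a positive integer $n\equiv r\pmod 2$ and a balanced function $f:\FF_2^n\to\{-1,1\}$ such that
\[
M(f)\le e^{2\eta}\,2^{n/2}.
\]
\end{proposition}

The function $w(y_1,y_2)=(-1)^{y_1y_2}$ on $\FF_2^2$ has $M(w)=2$, and $f\otimes w$ is balanced whenever $f$ is. Therefore $\mu'_{n+2}\le\mu'_n$. Taking $r=0$ and $r=1$ in Proposition~\ref{pro:main}, we find that $1\le\mu_n\le\mu'_n\le e^{2\eta}$ for all sufficiently large $n$. Since $\eta$ can be arbitrarily small, Theorems~\ref{thm:pw} and~\ref{thm:balanced} follow.
\par
The proposition rests on three lemmas. Call a function \emph{dyadic} if each of its values has the form $\pm2^{-j}$ for an integer $j\ge 0$. The first lemma provides dyadic functions that nearly attain equality in~\eqref{eqn:parseval}.

\begin{lemma}
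\label{lem:seed}
For $k$, $\eta$, and $r$ as in Proposition~\ref{pro:main}, there is a dyadic function $g$ on some space $\FF_2^d$ such that
\[
E(g)>2^r\quad\text{and}\quad M(g)\le e^{2\eta}\,2^{r/2}.
\]
\end{lemma}
\begin{proof}
Define $c:\FF_2^k\to\RR$ by $c(0)=1$ and $c(v)=-\eta$ for $v\ne 0$. Then $\hat c(0)=\eta-1$ and $\hat c(a)=1+\eta$ for $a\ne 0$, so that
\[
M(c)=1+\eta,\qquad E(c)=1+2\eta-\eta^2\ge 1+\eta.
\]
Consequently
\[
M(c)^2=E(c)+2\eta^2\le E(c)\,e^{2\eta^2}.
\]
Let $s\ge 0$ be the largest integer with $E(c)^s\le 2^r$. Then $1+s\eta\le E(c)^s\le 2$, and so $s\eta\le 1$. The product $g=c\otimes\cdots\otimes c$ with $s+1$ factors is dyadic and satisfies $E(g)=E(c)^{s+1}>2^r$ and
\[
M(g)^2=(1+\eta)^2\,M(c)^{2s}\le e^{2\eta}\,E(c)^s\,e^{2s\eta^2}\le e^{4\eta}\,2^r.\qedhere
\]
\end{proof}

The second lemma makes all nonzero values equal in magnitude. The idea is to multiply a value $\pm 2^{-j}$ by a character sum over a flat with $2^j$ points.

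\begin{lemma}
\label{lem:ternary}
Let $g$ be a dyadic function on $V=\FF_2^d$. Then there are an integer $m\ge 0$ and a function $h:V\times V^m\times\FF_2^m\to\{-1,0,1\}$ such that
\[
E(h)=4^mE(g)\quad\text{and}\quad M(h)\le 2^mM(g).
\]
\end{lemma}
\begin{proof}
Write $\abs{g(v)}=2^{-j(v)}$, and let $u_1,\dots,u_m$ be a list in which each $v\in V$ occurs exactly $j(v)$ times. For $v\in V$, define a linear map $L_v:\FF_2^m\to V^m$ by
\[
L_v(t)=\big(t_1(v+u_1),\dots,t_m(v+u_m)\big).
\]
Its kernel consists of those $t$ for which $t_i=0$ whenever $u_i\ne v$, and so has $2^{j(v)}$ elements. Put
\[
h(v,x,y)=g(v)\sum_{t\in L_v^{-1}(x)}(-1)^{t\cdot y}.
\]
The sum is taken over the empty set or over a coset of the kernel, so it equals $0$ or $\pm 2^{j(v)}$. Thus $h$ has values in $\{-1,0,1\}$. Parseval's identity in the variable $y$ gives
\[
E(h)=2^m\sum_{v\in V}g(v)^2\sum_{x\in V^m}\abs{L_v^{-1}(x)}=4^mE(g).
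\]
Now let $(a,b,t)\in V\times V^m\times\FF_2^m$. Summing first over $y$ and then over $x$, we obtain
\[
\hat h(a,b,t)=2^m\sum_{v\in V}g(v)(-1)^{a\cdot v+b\cdot L_v(t)}.
\]
Here $b\cdot L_v(t)=\sum_i t_i\,b_i\cdot(v+u_i)$ is an affine function of $v$. Therefore $\hat h(a,b,t)=\pm2^m\,\hat g\big(a+\sum_it_ib_i\big)$, which gives the bound on $M(h)$.
\end{proof}

The third lemma removes the zeros. It also determines the parity of the number of variables, which does not depend on the dimension of the domain of $h$.

\begin{lemma}
\label{lem:packing}
Let $h:\FF_2^d\to\{-1,0,1\}$ and let $\ell\ge 0$ be an integer with $E(h)>2^\ell$. Then there are a positive integer $n\equiv\ell\pmod 2$ and a balanced function $f:\FF_2^n\to\{-1,1\}$ such that
\[
M(f)\le 2^{(n-\ell)/2}M(h).
\]
\end{lemma}
\begin{proof}
Let $V=\FF_2^d$, let $A$ be the support of $h$, and let $B=V\setminus A$. Since $\abs{A}=E(h)>2^\ell$, we have $\ell<d$ and $\abs{B}<\abs{V}$, and we can choose a positive integer $K$ with
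\begin{equation}
\frac{1}{\abs{A}}+\bigg(\frac{\abs{B}}{\abs{V}}\bigg)^{K}<2^{-\ell}.   \label{eqn:choice_K}
\end{equation}
Sorting the points of $V^K$ by their first coordinate in $A$, we see that $V^K$ is the disjoint union of $B^K$ and the sets
\[
S_i=B^{i-1}\times A\times V^{K-i}\quad\text{for $1\le i\le K$}.
\]
Split $S_i$ into blocks of size $\abs{A}$ by fixing all coordinates except the $i$-th, and split $B^K$ into blocks of size $1$. Define $\sigma:V^K\to\{-1,1\}$ by $\sigma(x)=h(x_i)$ for $x\in S_i$ and $\sigma(x)=1$ for $x\in B^K$. Then every block $P$ satisfies
\begin{equation}
\Biggabs{\sum_{x\in P}\sigma(x)(-1)^{a\cdot x}}\le M(h)\quad\text{for all $a\in V^K$}.   \label{eqn:block}
\end{equation}
Indeed the sum is $\pm\hat h(a_i)$ if $P\subseteq S_i$. Otherwise it is $\pm1$, and $M(h)\ge 1$ by~\eqref{eqn:parseval}.
\par
The number of blocks is at most $\abs{V}^K/\abs{A}+\abs{B}^K$, which by~\eqref{eqn:choice_K} is less than $2^{dK-\ell}$. We can therefore label the blocks with distinct nonzero elements of $Y=\FF_2^{dK-\ell}$. Let $\pi(x)$ be the label of the block containing $x$, and define $f:V^K\times Y\to\{-1,1\}$ by
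\[
f(x,y)=\sigma(x)(-1)^{\pi(x)\cdot y}.
\]
This is a function of $n=2dK-\ell$ variables, and it is balanced because $\pi(x)$ is never zero. Summing over $y$ gives
\[
\hat f(a,b)=\abs{Y}\sum_{x\in\pi^{-1}(b)}\sigma(x)(-1)^{a\cdot x}.
\]
As $\pi^{-1}(b)$ is a block or is empty, \eqref{eqn:block} shows that $M(f)\le\abs{Y}\,M(h)$. Since $\abs{Y}=2^{(n-\ell)/2}$, this is the required bound.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Proposition~\ref{pro:main}]
Take $g$ from Lemma~\ref{lem:seed}, and let $h$ and $m$ be obtained from $g$ by Lemma~\ref{lem:ternary}. With $\ell=2m+r$, we have
\[
E(h)>2^\ell\quad\text{and}\quad M(h)\le e^{2\eta}\,2^{\ell/2}.
\]
Lemma~\ref{lem:packing} now gives $n\equiv r\pmod 2$ and a balanced function $f:\FF_2^n\to\{-1,1\}$ with $M(f)\le e^{2\eta}\,2^{n/2}$.
\end{proof}

\begin{remark}
For $k=3$ and $r=1$, the function in Lemma~\ref{lem:seed} is $g=c\otimes c$, with $E(g)=(23/16)^2>2$ and $M(g)=25/16$. Lemmas~\ref{lem:ternary} and~\ref{lem:packing} then give
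\[
\mu'_n\le\tfrac{25}{32}\sqrt{2}=1.10\dots
\]
for all sufficiently large odd $n$, which is already below the bound $\frac{27}{32}\sqrt{2}$ of~\cite{PatWie1983}. The dimensions in our construction are very large, however, and it gives no new information for small $n$.
\end{remark}

\end{document}
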